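\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\Tmax}{T_{\max}}

\title{The Pass--Space Trade-off for Low-Error Frequency Moment Estimation and the Power of a Fixed Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Green-Maimon and Zamir determined the one-pass space complexity of $(1\pm\eps)$-estimating the second frequency moment $F_2$ of a stream of length $n$ when $\eps\le 1/\sqrt n$. We extend their theorem to $r$ passes. Let $K=\min\{1/\eps^2,|U|\}/n$, where $U$ is the universe. If the order of the stream may change between passes, the optimal space is $\Theta(n\log^{(r)}K)$ for $r<\log^*K$ and $\Theta(n/(r-\log^*K+1))$ for $\log^*K\le r\le n^{1/3}$. The constants do not depend on $r$. The same formula gives the optimal message length for approximating the size of a set intersection in $r$ rounds.

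If the order is the same in all passes, our lower bound holds with $2r-1$ in place of $r$, which gives the tight bound $\Theta(n/r)$ once $r\ge2\log^*K$. We also show that a fixed order saves space: $O(n\sqrt{\log^{(r)}K})$ bits suffice for $2\le r<\log^*K$. In particular, two passes compute the exact histogram in $O(n\sqrt{\log\log n})$ bits, improving on $O(n\log\log n)$.
\end{abstract}

\section{Introduction}
A stream of at most $n$ elements from a universe $U$ defines frequencies $f_x$, and its second moment is $F_2=\sum_x f_x^2$. The memory needed to estimate $F_2$ within a factor $1\pm\eps$ has been studied since the work of Alon, Matias and Szegedy~\cite{AMS}, and it is now known for one pass. Braverman and Zamir~\cite{BZ} settled the range $\eps=\Omega(1/\sqrt n)$. The main theorem of Green-Maimon and Zamir~\cite{GZ} gives $\Theta(n\log(2/\eps^2n))$ bits for $1/n^2\le\eps\le1/\sqrt n$ and a large universe.

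Much less was known about several passes in this low-error range. The algorithms of~\cite{GZ} compute the exact histogram with $O(n\log\log n)$ bits in two passes, and with $O(n\log^{(r)}n)$ bits in $2r-1$ passes. They gain nothing from a positive $\eps$. As noted there, the disjointness bound of Sa\u{g}lam and Tardos~\cite{ST} implies that \emph{exact} computation in $r$ passes takes $\Omega(n\log^{(2r-1)}n)$ bits. For an error such as $\eps=n^{-2/3}$, the best multi-pass lower bound we know of is the $\Omega(n/r)$ that follows from Gap Hamming Distance~\cite{CR}.

Throughout, $n$ is large, $0\le\eps\le1/\sqrt n$ and $n\le|U|\le n^{O(1)}$. We write $\log^{(r)}$ for the $r$-fold binary logarithm, and $\log^*K$ for the least $j\ge0$ with $\log^{(j)}K\le1$. Define
\[
K=\frac{\min\{1/\eps^2,\,|U|\}}{n},\qquad
\Psi_r(K)=\begin{cases}\log^{(r)}K,& r<\log^*K,\\[2pt]
1/(r-\log^*K+1),& r\ge\log^*K.\end{cases}
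\]
Hidden constants depend only on the exponent in $|U|\le n^{O(1)}$.

There are two multi-pass models, which coincide for one pass. In the \emph{fixed-order} model, the usual one, all passes present the same sequence. In the \emph{variable-order} model, each pass presents the same multiset in an arbitrary order, chosen in advance. We determine the trade-off in the second model.

\begin{theorem}\label{thm:main}
For $1\le r\le n^{1/3}$, the space complexity of $(1\pm\eps)$-estimating $F_2$ in $r$ variable-order passes is $\Theta(n\Psi_r(K))$.
\end{theorem}

The case $r=1$ contains the main theorem of~\cite{GZ} and weakens its assumption on the universe to $|U|\ge n$. Each further pass takes one more logarithm until the space is linear. After that, the space is inversely proportional to the number of passes left over.

The lower bound comes from \emph{Approximate Set Intersection}: Alice and Bob hold subsets of $U$ of size at most $n$, and must estimate the size of the intersection within $\eps n$. Its one-way and unrestricted complexities appear in~\cite{GZ}. We determine the dependence on the number of rounds.

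\begin{theorem}\label{thm:comm}
Let $|U|\ge n^2$ and $1\le r\le n^{1/3}$. The least $s$ for which Approximate Set Intersection has a protocol with $r$ messages of $s$ bits each is $\Theta(n\Psi_r(K))$.
\end{theorem}

One might expect Theorem~\ref{thm:main} to hold for a fixed order too, which would make the two-pass algorithm of~\cite{GZ} optimal. The formula does hold when there are many passes, but it fails for every constant $r\ge2$.

\begin{theorem}\label{thm:fixed}
For $1\le r\le n^{1/3}$, the space complexity of $(1\pm\eps)$-estimating $F_2$ in $r$ fixed-order passes is $\Omega(n\Psi_{2r-1}(K))$ and $O(n\Psi_r(K))$. Hence it is $\Theta(n/r)$ when $r\ge2\log^*K$. For $2\le r<\log^*K$ it is
\[
O\Bigl(n\sqrt{\log^{(r)}K}\Bigr).
\]
Moreover, two fixed-order passes and $O(n\sqrt{\log\log n})$ bits suffice to compute the exact histogram with probability $1-O(n^{-2})$.
\end{theorem}

As in~\cite{GZ}, an exact histogram is a table with one count per distinct element, in which any element of the stream can be looked up. Our fixed-order bounds do not match for constant $r\ge2$; see Table~\ref{tab} and Section~\ref{sec:open}.

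\begin{table}[h]
\centering
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Model} & Constant $r\ge2$, large $K$ & $2\log^*K\le r\le n^{1/3}$\\
\midrule
Communication (bits per message) & $\Theta(n\log^{(r)}K)$ & $\Theta(n/r)$\\
Streaming, variable order & $\Theta(n\log^{(r)}K)$ & $\Theta(n/r)$\\
Streaming, fixed order & $\Omega(n\log^{(2r-1)}K)$, $O(n\sqrt{\log^{(r)}K})$ & $\Theta(n/r)$\\
\bottomrule
\end{tabular}
\caption{The bounds proved here for $r$ messages or passes.}\label{tab}
\end{table}

Iterated-logarithm trade-offs are known for exact two-party problems, including disjointness, equality and intersection~\cite{ST,BCKWY,HPZZ}. The dependence of $F_2$ estimation on the failure probability is studied in~\cite{SWZ}. Here that probability is constant: the lower bounds apply to success probability $2/3$, and the estimators succeed with probability $0.99$.

\section{Overview and Organization}
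\paragraph{Section~\ref{sec:lb}: Lower bounds.}
We use the hypothesis-testing approach to Gap Hamming Distance of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS}, over an alphabet of size $t\approx K$. We show that a successful protocol must nearly reveal the common symbol on a constant fraction of the agreeing coordinates. The relevant likelihood ratio grows by about one exponential per message, as in the bounds for exact problems in~\cite{ST,BCKWY}.

\paragraph{Section~\ref{sec:ub}: Matching upper bounds.}
The two-pass algorithm of~\cite{GZ} repairs a histogram of short fingerprints by recovering a sparse discrepancy vector. Iterating that step gains one logarithm per pass. To go below linear space, we sketch the discrepancy at all precisions at once. The histogram can then be discarded, so different parts of the universe can be processed in a pipeline.

\paragraph{Section~\ref{sec:fixed}: Using a fixed order.}
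The repair step needs the count of a fingerprint only when that fingerprint arrives, and it tolerates a few wrong counts. We supply such counts for fingerprints with $b^2$ extra bits while storing only $O(b)$ bits per element.

\paragraph{Conventions.}
Space is the number of bits kept between consecutive elements. We make no claim about running time, and we store objects in their shortest encodings. The algorithms are described with a free random string. As in~\cite{GZ}, Newman's argument~\cite{New} replaces it by an $O(\log n)$-bit index into a fixed list and adds $n^{-2}$ to the failure probability. This applies because there are only $2^{\mathrm{poly}(n)}$ inputs.

The function $\Psi_r$ is nondecreasing. For a constant $a\ge1$, uniformly in $r,K\ge1$,
\begin{equation}\label{eq:robust}
\Psi_r(aK^a)=\Theta(\Psi_r(K)).
\end{equation}
Indeed, induction gives $\log^{(j)}(aK^a)\le2a(\log^{(j)}K+1)$ for $1\le j\le\log^*K$, so the two values of $\log^*$ also differ by $O(1)$.

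\section{Lower Bounds for Any Number of Passes}\label{sec:lb}
\subsection{Approximate Set Intersection}
\begin{definition}
In $\mathrm{COUNT}_{m,t}$, Alice holds $x\in[t]^m$ and Bob holds $y\in[t]^m$. They must estimate $\eq(x,y)=|\{i:x_i=y_i\}|$ within $\sqrt{m/t}$, with probability at least $2/3$. They have public coins and alternate messages. The receiver of the last message gives the answer.
\end{definition}

Put $t_0=10^{12}$, and assume $t\ge t_0$ and $m\ge t^2$. Fix a protocol for $\mathrm{COUNT}_{m,t}$ with $k$ messages of $s$ bits each, and let $\sigma=s/m$. On $[t]^2$, let $P^0$ be uniform and let $P^1$ be uniform on the diagonal. Define
\[
P^\delta=(1-\delta)P^0+\delta P^1,\qquad \delta=100/\sqrt{mt}\le1/t.
\]
We use the same symbols for the $m$-fold products, and for the joint laws of the inputs and a transcript. Information and divergence are measured in nats. For a protocol with transcript $\Pi$, including its public coins, put
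\[
\mathcal L(\Pi)=I(X;Y)-I(X;Y\mid\Pi)\qquad\text{under }P^\delta.
\]
The use of this quantity for testing is due to~\cite{HLPS}. We include the short proof of the form we need.

\begin{lemma}\label{lem:identity}
Let $D_X=D(P^\delta_{\Pi X}\|P^0_{\Pi X})$ and $D_Y=D(P^\delta_{\Pi Y}\|P^0_{\Pi Y})$. For any protocol, on one coordinate or on $m$,
\[
\max\{D_X,D_Y\}\le\mathcal L(\Pi)\le D_X+D_Y.
\]
\end{lemma}
\begin{proof}
The input law $P^0$ is the product of the marginals of $P^\delta$, so $I(X;Y)=D(P^\delta_{XY\Pi}\|P^0_{XY\Pi})$. By the rectangle property, $P^0(x,y,\pi)=P^0(x,\pi)P^0(y,\pi)/P^0(\pi)$. Substituting this and subtracting $I(X;Y\mid\Pi)$ gives
\[
\mathcal L(\Pi)=D_X+D_Y-D(P^\delta_\Pi\|P^0_\Pi).
\]
The last divergence lies between $0$ and $\min\{D_X,D_Y\}$.
\end{proof}

\begin{lemma}[Reduction to one coordinate]\label{lem:single}
There is a $k$-message randomized protocol on $[t]^2$ with the following properties, where $\Gamma_j$ denotes its public coins and first $j$ messages.
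\begin{enumerate}
\item $\mathcal L(\Gamma_k)\ge1/(6m)$.
\item Under $P^0$, both $I(X;\Gamma_j)$ and $I(Y;\Gamma_j)$ are at most $2j\sigma$, for every $j\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under $P^0$, the count $\eq(X,Y)$ has mean $m/t$. Under $P^\delta$, its mean is at least $m/t+99\sqrt{m/t}$. Both variances are at most $2m/t$. By Chebyshev's inequality, the probability that the answer exceeds $m/t+50\sqrt{m/t}$ is larger under $P^\delta$ than under $P^0$ by at least $0.3$. Fix the coins so that this remains true, and let $\Pi$ be the transcript. The answer depends only on $\Pi$ and one input, so Pinsker's inequality and Lemma~\ref{lem:identity} give $\mathcal L(\Pi)\ge2(0.3)^2>1/6$.

We now use the standard embedding~\cite{BR}. The players publicly sample a uniform $i\in[m]$ and uniform $R_i=(X_{<i},Y_{>i})$, and place their inputs in coordinate $i$. Alice privately samples $X_{>i}$ given $Y_{>i}$, and Bob privately samples $Y_{<i}$ given $X_{<i}$, both according to $P^\delta$. They then run $\Pi$. The chain rule gives
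\[
I(X;Y\mid\Pi)=\sum_iI(X_i;Y\mid\Pi,X_{<i})\ge\sum_iI(X_i;Y_i\mid\Pi,R_i).
\]
Since $I(X;Y)=\sum_iI(X_i;Y_i)$, we get $\mathcal L(\Pi)\le m\mathcal L(\Gamma_k)$. This proves the first property.

Under $P^\delta$, the information $I(X;\Gamma_j\mid Y)$ of the new protocol equals
\[
\frac1m\sum_iI(X_i;\Pi_{\le j}\mid X_{<i},Y_{\ge i})
\le\frac1m\sum_iI(X_i;\Pi_{\le j}\mid X_{<i},Y_1,\dots,Y_m)\le\frac{H(\Pi_{\le j})}m\le j\sigma.
\]
The first inequality holds because $Y_{<i}$ is independent of $X_i$ given $(X_{<i},Y_{\ge i})$. Mutual information is concave in the input law. Applying this for each value of $Y$ shows that under $P^0$ we have $I(X;\Gamma_j\mid Y)\le j\sigma/(1-\delta)\le2j\sigma$. Under $P^0$ the inputs are independent, so $I(X;\Gamma_j)\le I(X;\Gamma_j\mid Y)$. The argument for $Y$ is symmetric.
\end{proof}

For this protocol write $\Pr[\Gamma_j=\gamma\mid x,y]=a_\gamma(x)b_\gamma(y)$. Here $b_\gamma$ is the product of the conditional probabilities of Bob's messages, and $a_\gamma$ collects the other factors. Let $\bar a_\gamma,\bar b_\gamma$ be their averages over $[t]$, and define
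\[
A_j=\frac{a_{\Gamma_j}(X)}{\bar a_{\Gamma_j}},\qquad
B_j=\frac{b_{\Gamma_j}(Y)}{\bar b_{\Gamma_j}},\qquad V_j=\max\{A_j,B_j\}.
\]
Then $A_0=B_0=1$, always $V_j\le t$, and a message changes only its sender's ratio. Directly from the factorization,
\begin{equation}\label{eq:ratios}
\frac{P^0(\gamma\mid X=x)}{P^0(\gamma)}=\frac{a_\gamma(x)}{\bar a_\gamma},
\qquad
\frac{P^1(\gamma,X=x)}{P^0(\gamma,X=x)}=\frac{b_\gamma(x)}{\bar b_\gamma},
\end{equation}
and symmetrically for $Y$.

\begin{lemma}[The ratios must become large]\label{lem:large}
$P^1[V_k>\sqrt t]\ge10^{-6}$.
\end{lemma}
\begin{proof}
Divergence is at most $\chi^2$-divergence. So by~\eqref{eq:ratios},
\[
D_X\le\chi^2(P^\delta_{\Gamma_kX}\|P^0_{\Gamma_kX})
=\delta^2\chi^2(P^1_{\Gamma_kX}\|P^0_{\Gamma_kX})\le\delta^2\,\E_{P^1}B_k.
\]
Likewise $D_Y\le\delta^2\E_{P^1}A_k$. Lemmas~\ref{lem:identity} and~\ref{lem:single} give $1/(6m)\le2\delta^2\E_{P^1}V_k$, and hence $\E_{P^1}V_k\ge8\cdot10^{-6}t$. The claim follows from $V_k\le t$ and $\sqrt t\le10^{-6}t$.
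\end{proof}

\begin{lemma}[The ratios grow slowly]\label{lem:slow}
Let $0\le j_0\le k$ and $2=\theta_0=\dots=\theta_{j_0}\le\theta_{j_0+1}\le\dots\le\theta_k$. Then
\[
P^1[V_k>\theta_k]\le48\sigma\Bigl(j_0+\sum_{j=j_0+1}^k\frac{j\,\theta_{j-1}}{\log\theta_j}\Bigr).
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Independent inputs.} We show that for $\theta\ge2$,
\begin{equation}\label{eq:maximal}
P^0\bigl[\max_{i\le j}A_i>\theta\bigr]\le12j\sigma/\log\theta.
\end{equation}
Fix $x$. Consider the values of $\Gamma_j$ having a prefix $\gamma$, in whole messages, with $P^0(\gamma\mid x)>\theta P^0(\gamma)$. Let $p$ be their total probability given $X=x$, and let $q$ be their unconditional probability. Summing over the shortest such prefixes gives $p\ge\theta q$. By data processing,
\[
D(P^0_{\Gamma_j\mid x}\|P^0_{\Gamma_j})\ge p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}
\ge p\ln\frac pq-p+q\ge\frac p4\ln\theta.
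\]
The last step uses $\ln z-1+1/z\ge\frac14\ln z$ for $z\ge2$. Averaging over $x$ and using $I(X;\Gamma_j)\le2j\sigma$ proves~\eqref{eq:maximal}. The same bound holds for the $B_i$.

\textbf{Step 2: Equal inputs.} Let $J$ be the first index with $V_J>\theta_J$, if there is one. Suppose message $j$ is Alice's, and let $\mathcal A_j$ be the event that $j$ is the first index with $A_j>\theta_j$. If $J=j$, then $B_j=B_{j-1}\le\theta_{j-1}$ and $\mathcal A_j$ occurs. The event $\mathcal A_j$ depends only on $(\Gamma_j,X)$, so the second identity in~\eqref{eq:ratios} gives
\[
P^1[J=j]\le\theta_{j-1}P^0[\mathcal A_j].
\]
For $j>j_0$, this is at most $12j\sigma\theta_{j-1}/\log\theta_j$ by~\eqref{eq:maximal}. The events $\mathcal A_j$ with $j\le j_0$ are disjoint and imply $\max_{i\le j_0}A_i>2$. Together they therefore contribute at most $24j_0\sigma$. Adding the same bounds for Bob's messages proves the lemma.
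\end{proof}

\begin{lemma}\label{lem:count}
For $t\ge t_0$, $m\ge t^2$ and $k\ge1$, a protocol for $\mathrm{COUNT}_{m,t}$ with $k$ messages of $s$ bits has $s=\Omega(m\Psi_k(t))$.
\end{lemma}
\begin{proof}
Let $\lambda_i=\log^{(i)}t$, and let $h\ge1$ be the largest index with $\lambda_h\ge16$. Then $h<\log^*t\le h+4$. Put $d=\min\{k,h\}$ and $j_0=k-d$. Apply Lemma~\ref{lem:slow} with $\theta_j=\sqrt{\lambda_{k-j}}$ for $j>j_0$, so that $\theta_k=\sqrt t$.

The term $j=j_0+1$ of the sum is $4(j_0+1)/\lambda_d$. For $i\ge1$, the term $j=j_0+1+i$ is $2j/\sqrt{\lambda_{d-i}}$. Since $2^{z/2}\ge2z$ for $z\ge16$, we have $\sqrt{\lambda_{d-i}}\ge2^i\lambda_d$. These later terms thus sum to at most $6(j_0+1)/\lambda_d$. By Lemma~\ref{lem:large},
\[
10^{-6}\le48\sigma\bigl(j_0+10(j_0+1)/\lambda_d\bigr).
\]
If $k\le h$, then $j_0=0$ and $\sigma=\Omega(\lambda_k)=\Omega(\Psi_k(t))$. If $k>h$, then $\sigma=\Omega(1/(k-h))$. In that case $\Psi_k(t)=O(1/(k-h))$, because $\lambda_{h+1}<16$ and $\log^*t\le h+4$.
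\end{proof}

In both applications we take
\[
m=\lfloor n/(8t_0)\rfloor,\qquad t=t_0\lceil\min\{K,n^{1/3}\}\rceil.
\]
Then $m\ge t^2$ for large $n$, and $t\le2t_0K$. Also $\Psi_k(t)=\Omega(\Psi_k(K))$ by~\eqref{eq:robust}.

\begin{corollary}\label{cor:commlb}
If $|U|\ge n^2$, a protocol for Approximate Set Intersection with $r$ messages needs messages of $\Omega(n\Psi_r(K))$ bits.
\end{corollary}
\begin{proof}
Alice forms the set $\{(i,x_i,c):i\in[m],\,c\in[8t_0]\}$, and Bob does the same with $y$. The sets have size at most $n$ and lie in a universe of size at most $nt\le n^2$. Their intersection has size $8t_0\eq(x,y)$. So the protocol estimates $\eq(x,y)$ within $\eps n/(8t_0)\le\sqrt{n/(64t_0^2K)}\le\sqrt{m/t}$, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Second Moment Estimation}
\begin{corollary}\label{cor:streamlb}
Estimating $F_2$ within $1\pm\eps$ in $r$ passes takes $\Omega(n\Psi_r(K))$ bits in the variable-order model, and $\Omega(n\Psi_{2r-1}(K))$ bits in the fixed-order model.
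\end{corollary}
\begin{proof}
We have $4mt\le nK=\min\{|U|,1/\eps^2\}$, so we may regard $[m]\times[t]$ as a subset of $U$. Let $S_A$ list the pairs $(i,x_i)$ and let $S_B$ list the pairs $(i,y_i)$. The combined stream has $F_2=2m+2\eq(x,y)\le4m$. An estimate of $F_2$ therefore gives $\eq(x,y)$ within $2\eps m\le\sqrt{m/t}$.

The players simulate the algorithm, and send its memory whenever the next element belongs to the other player. The orders $S_AS_B,\ S_BS_A,\ S_AS_B,\dots$ require $r$ messages. The fixed order $S_AS_B$ requires $2r-1$. Apply Lemma~\ref{lem:count}.
\end{proof}

\section{Upper Bounds for Any Number of Passes}\label{sec:ub}
The algorithms in this section work in the variable-order model.

We first reduce estimation to exact computation, using the estimator of~\cite[Section~4.1]{GZ}. For a random function $h:U\to[M]$ and a stream $S$, it is
\[
\frac{M}{M-1}\Bigl(F_2(h(S))-\frac{|S|^2}{M}\Bigr).
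\]
The collision events of different unordered pairs are pairwise independent, so this has mean $F_2(S)$ and variance at most $2F_2(S)^2/(M-1)$. If $|U|>1/\eps^2$, take $M=\lceil1000/\eps^2\rceil$; the estimator then fails with probability below $0.003$. Otherwise we do not hash. In both cases it remains to compute $F_2$ exactly over a universe of size $O(nK)$.

By~\eqref{eq:robust}, we may thus assume here and in Section~\ref{sec:fixed} that $\eps=0$, that $n$ and $K$ are powers of two, and that $U=\{0,1\}^u$ with $2^u=nK$. We rename the elements by a uniformly random permutation of $U$.

\subsection{Refining a Histogram}
Consider a stream of length at most $N\le n$, where $N$ is a power of two. Put $\Tmax=u-\log N$.

\begin{definition}
The \emph{$T$-fingerprint} of an element is its prefix of length $\min\{u,\log N+T\}$. The distinct stream elements with a given $T$-fingerprint form a \emph{$T$-class} $C$, whose count $n_C$ is the sum of their frequencies. A \emph{$T$-histogram} lists, for every class, its count and some prefix of its fingerprint, so that no listed string is a prefix of another.
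\end{definition}

Every stream element can look up its class in a $T$-histogram. For $T\ge\Tmax$, this is an exact histogram.

\begin{lemma}\label{lem:coll}
With probability at least $1-n^{-4}$, at most $\kappa_T=\lceil12N2^{-T}+8\log n\rceil$ distinct elements lie in $T$-classes that are not singletons.
\end{lemma}
\begin{proof}
We may assume $\ell=\log N+T<u$. Expose the names of the distinct elements one at a time. After $i<N$ names, the next shares its fingerprint with an earlier one with probability at most $i(2^{u-\ell}-1)/(2^u-i)\le i2^{-\ell}\le2^{-T}$. The number $Z$ of such steps is dominated by $\mathrm{Bin}(N,2^{-T})$. By the Chernoff bound, $\Pr[Z\ge\kappa_T/2]\le2^{-\kappa_T/2}\le n^{-4}$. At most $2Z$ elements lie in non-singleton classes.
\end{proof}

The next two lemmas adapt the sparse-recovery step of~\cite[Section~6.2]{GZ}.

\begin{lemma}\label{lem:sparse}
There is a linear sketch of $O(\kappa\log(2+M/\kappa))$ bits that determines every vector in $\mathbb Z^M$ with at most $\kappa$ nonzero entries and $\ell_1$-norm at most $3M$. For $M=N2^{T'}$, $\kappa=\Theta(\kappa_T)$ and $1\le T\le T'$, its size is $O(\kappa_TT')$.
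\end{lemma}
\begin{proof}
We may assume $1\le\kappa\le M$. The number of such vectors is at most $W=\binom M\kappa2^\kappa\binom{3M+\kappa}{\kappa}$. Take a prime $q$ with $6MW^2<q\le12MW^2$. A random linear form modulo $q$ takes the same value on two given distinct vectors of this kind with probability $1/q$. So some form separates all of them. Its value takes $O(\log q)$ bits, as claimed.
\end{proof}

Only the final vector has to be sparse, since the sketch is linear.

Let $T<T'$. Suppose that during a pass we recognize the first arrival $x_C$ of each $T$-class $C$, and at that moment we have a \emph{prediction} $\hat n_C\ge n_C$. Let $e(x)$ be the unit vector indexed by the $T'$-fingerprint of $x$. We can then maintain a linear sketch of the \emph{discrepancy}
\[
\Delta=\sum_xf_x\,e(x)-\sum_C\hat n_C\,e(x_C).
\]

\begin{lemma}\label{lem:refine}
A $T$-histogram and $\Delta$ together determine a $T'$-histogram. In the event of Lemma~\ref{lem:coll}, the number of nonzero entries of $\Delta$ is at most $\kappa_T$ plus the number of classes with $\hat n_C\ne n_C$.
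\end{lemma}
\begin{proof}
If $C$ is a single $T'$-class, its only entry is $n_C-\hat n_C\le0$. Otherwise $C$ splits. Then the subclass containing $x_C$ has a negative entry, and the entry of every other subclass is its count. So the classes that split are those with a positive entry, and $\Delta$ reveals the fingerprints of all their subclasses. Replace the string of each such class by these fingerprints. The one missing count is found by subtraction from $n_C$. Finally, the classes that split have at most $\kappa_T$ subclasses in total.
\end{proof}

We refine along the following \emph{schedule}. Start from a multiple of four $T_1\ge8$, put $T_{j+1}=\min\{2^{T_j/2},\Tmax\}$, and stop at the first $T_R\ge\Tmax$. Until the cap is reached, $T_{j+1}/4\ge2^{T_j/4}$ and $T_{j+1}\ge2T_j$. As $\Tmax=O(\log n)$, it follows that
\begin{equation}\label{eq:tail}
\sum_{j\le i<R}\kappa_{T_i}T_{i+1}=O(N2^{-T_j/2}+\log^2n).
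\end{equation}

\begin{lemma}\label{lem:few}
For $1\le r\le\log^*K$, the exact histogram can be computed in $r$ passes with $O(n\max\{1,\log^{(r)}K\})$ bits, with probability $1-O(n^{-2})$.
\end{lemma}
\begin{proof}
Take $N=n$ and $T_1=4\lceil\max\{2,\log^{(r)}K\}\rceil$. Since $\Tmax=\log K$, the schedule has $R\le r$. The first pass stores the multiset of $T_1$-fingerprints, in $O(nT_1)$ bits. Pass $j+1$ starts with a $T_j$-histogram. This gives exact predictions, and one flag per class identifies first arrivals. We sketch the discrepancy from $T_j$ to $T_{j+1}$, whose $\ell_1$-norm is at most $2n$. Lemmas~\ref{lem:sparse} and~\ref{lem:refine} then give a $T_{j+1}$-histogram.

The current histogram is represented by the initial multiset and the sketches so far. By~\eqref{eq:tail}, the sketches take $O(n)$ bits. The algorithm fails only if Lemma~\ref{lem:coll} fails at some level.
\end{proof}

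\subsection{Sublinear Space}
Splitting the universe into $g$ parts and treating them one after another would take about $g\log^*K$ passes. We turn this product into a sum.

\begin{lemma}\label{lem:many}
Let $2\le g\le n^{1/3}$ be a power of two. Then $F_2$ can be computed exactly in $\log^*K+2g+O(1)$ passes with $O(n/g)$ bits, with probability $1-O(n^{-2})$.
\end{lemma}
\begin{proof}
\textbf{Splitting the stream.} One pass of the Misra--Gries algorithm~\cite{MG} finds $O(\sqrt n)$ elements that include all those of frequency above $\sqrt n$, using $O(\sqrt n\log n)$ bits. We count them in a second pass and ignore them afterwards. Assign the other elements independently to $g$ random parts. By the Chernoff bound, all parts have length at most $N=2n/g$, except with probability $g\exp(-n^{1/6}/3)$.

Use the schedule with $T_1=8$. It has $R\le\log^*(Kg)\le\log^*K+g+O(1)$ levels. With probability $1-O(n^{-2})$, Lemma~\ref{lem:coll} holds for all parts and levels. We assume this below.

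\textbf{Processing one part.} The first pass builds the $T_1$-histogram and sets $F=\sum_Cn_C^2$. The second pass defines a vector indexed by full names,
\[
v=\sum_xf_xe_x-\sum_Cn_Ce_{x_C}\in\mathbb Z^U.
\]
Let $v^{(j)}$ be obtained by summing the entries of $v$ that have the same $T_j$-fingerprint. We maintain a sketch of each $v^{(j)}$, $2\le j\le R$, for sparsity $\kappa_{T_{j-1}}$. After this pass we discard the histogram.

For $j=2,\dots,R$, pass $j+1$ does the following.
\begin{enumerate}
\item Decode $w=v^{(j)}$ before the pass begins.
\item Count the occurrences of every fingerprint $z$ in the support of $w$. At the first arrival $x$ with that fingerprint, subtract $w_ze_x$ from $v$, updating the sketches of all later levels.
\item For each $T_{j-1}$-class that splits, replace its squared count in $F$ by the sum of the squared counts of its subclasses. Then discard the data of level $j$.
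\end{enumerate}

\textbf{Correctness.} We claim that before pass $j+1$, the entries of $v$ on each $T_{j-1}$-class sum to zero and all but one of them are positive. We also claim $\|v\|_1\le2^{j-1}N$. Both statements hold for $j=2$.

Given the claim, the sum of $v$ over any proper nonempty subset of a class is nonzero. Hence the support of $w$ consists exactly of the subclasses of the classes that split. It has size at most $\kappa_{T_{j-1}}$, and $\|w\|_1\le2^{j-1}N\le N2^{T_j}$. So the decoding succeeds, and step~3 has all the counts it needs.

Step~2 makes the sum on every $T_j$-class zero. In a subclass without the exceptional entry, it changes one entry and leaves the others positive. In the subclass with the exceptional entry we have $w_z\le0$, so no entry decreases. The norm grows by at most $\|w\|_1\le\|v\|_1$. This proves the claim. At the end, $F$ is the second moment of the part.

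\textbf{Memory cost.} A part uses $O(N)$ bits in its first two passes. In its pass $j+1$, for $j\ge2$, it uses $O(N2^{-T_{j-1}/2}+\log^2n)$ bits by~\eqref{eq:tail}. This includes the counters of step~2, which form a vector of the kind counted in Lemma~\ref{lem:sparse}. Start one new part in every pass. The active parts are then all at different stages, so together they use $O(N+R\log^2n)=O(n/g)$ bits. The total number of passes is $g+R+2$.
\end{proof}

\subsection{Second Moment Estimation and Set Intersection}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Corollary~\ref{cor:streamlb}. Let $c$ be a large constant. For $r\le\log^*K+c$, use Lemma~\ref{lem:few} with $\min\{r,\log^*K\}$ passes. If $K=1$, store the multiset in $O(n)$ bits instead. For larger $r$, use Lemma~\ref{lem:many} with $g=\Theta(r-\log^*K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
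The lower bound is Corollary~\ref{cor:commlb}. The stream formed by sets $A$ and $B$ has $F_2=|A|+|B|+2|A\cap B|\le4n$. The players run the variable-order algorithm with error $\eps/2$, and also count the length of the stream. Alternating the order as in Corollary~\ref{cor:streamlb}, they send $r$ messages and obtain $|A\cap B|$ within $\eps n$.
\end{proof}

\section{Histogram Streaming in a Fixed Order}\label{sec:fixed}
We now reproduce the first two passes of Lemma~\ref{lem:few}, with $T_1=b^2$, in $O(nb)$ bits. In this section $N=n$.

\begin{lemma}\label{lem:sqrt}
Let $b\ge4$ be even, with $b=O(\sqrt{\log\log n})$ and $L=b^2<\Tmax$. Put $T'=\min\{2^{L/2},\Tmax\}$. Two fixed-order passes and $O(nb)$ bits suffice to compute a $T'$-histogram, with probability $1-O(n^{-2})$.
\end{lemma}

Call the $b$-fingerprint of an element its \emph{bucket}, and its $L$-fingerprint its \emph{key}. The first key to arrive in a bucket is its \emph{owner}, and the other keys in it are \emph{intruders}. Cut the stream into $b$ consecutive blocks of length at most $\lceil n/b\rceil$. A bucket is \emph{born} in the block where it first appears. An intruder is \emph{early} if it appears in the block where its bucket is born.

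We predict the count of an owner as a minimum of hashed counters, as in Bloom filters and Count-Min sketches~\cite{Bloom,CM}. The difference is that no two owners share a counter. Only intruders can then corrupt a counter, and they do so with probability $2^{-\Omega(b)}$. With $2b$ counters, the prediction is wrong with probability $2^{-\Omega(b^2)}$. The fixed order is used to learn the counts of the intruders in time.

\begin{proof}
We use an array of $8bn$ counters, and independent uniform hash values $H(z,i)\in[8bn]$ for all keys $z$ and all $i\ge1$. Let $n_z$ be the number of occurrences of key $z$.

\medskip\noindent\textbf{Pass 1.} Maintain the multiset of buckets and the birth block of each bucket. In addition, do the following.
\begin{enumerate}
\item When an owner $z$ first arrives, probe the counters $H(z,1),H(z,2),\dots$. Claim each one that is still unclaimed, until $2b$ have been claimed. Store with the bucket a \emph{tag}: the bit string that says which probes succeeded. Abort if the total number of probes in the pass exceeds $4bn$.
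\item At every arrival, with key $z$, increment the counters $H(z,i)$ for the $2b$ positions $i$ marked in the tag of its bucket. Also add $e_z$ to a vector $\Sigma_p$, where $p$ is the birth block of the bucket. Each $\Sigma_p$ is kept as a sketch for sparsity $\kappa_b$.
\item Keep the owners of the buckets born in the current block, until that block ends. This identifies every early intruder at its first arrival. Put it on an \emph{intruder list}, and count it exactly from then on.
\end{enumerate}

\noindent\textbf{Pass 2.} Keep a flag for each bucket and each listed intruder, to recognize first arrivals.
\begin{enumerate}
\item When a bucket with count $c$ and birth block $p$ first appears, the arriving key $z$ is its owner. Subtract $ce_z$ from $\Sigma_p$. Let the prediction $\hat n_z$ be the minimum of $c$ and the $2b$ counters claimed by $z$. These are found from $z$ and the tag.
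\item At the end of block $p$, decode $\Sigma_p$. Add the keys with positive entries to the intruder list, with those entries as their counts.
\item When an intruder first arrives, use its listed count as its prediction.
\item With these predictions, sketch the discrepancy from $L$ to $T'$, for sparsity $2\kappa_L$.
\end{enumerate}

\noindent\textbf{Correctness.} Fix a permutation for which Lemma~\ref{lem:coll} holds at $T=b$ and $T=L$. This determines the owners and the intruders. For large $n$ there are at most $\kappa_b\le16n2^{-b}$ intruders. At most a quarter of the counters are ever claimed, so each probe succeeds with conditional probability at least $3/4$. At most $2bn$ successes are needed. The first pass therefore aborts with probability $e^{-\Omega(n)}$.

The order is fixed, so by the end of block $p$ in the second pass, every bucket born in that block has appeared. At that point $\Sigma_p$ is the discrepancy from $b$ to $L$, with exact predictions, restricted to these buckets. By Lemma~\ref{lem:refine} and its proof, it can be decoded, and its positive entries are exactly the counts of their intruders. An intruder that is not early first arrives after the birth block of its bucket has ended. Thus \emph{every} intruder is listed, with its correct count, before its first arrival in the second pass. The vectors $\Sigma_p$ and the bucket counts also give an $L$-histogram.

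A counter claimed by an owner $z$ receives $n_z$ increments from $z$ and none from other owners. Hence $\hat n_z\ge n_z$, with equality unless intruders hit all $2b$ counters of $z$. Condition on the values of $H$ at the owners. This fixes all tags and claimed counters. The intruders then use at most $2b\kappa_b$ hash values, which are still independent and uniform. Any $a$ owners have $2ba$ distinct counters, and each must be hit by a different one of these values. So the probability that all $a$ predictions are wrong is at most
\[
\Bigl(\frac{2b\kappa_b}{8bn}\Bigr)^{2ba}\le(4\cdot2^{-b})^{2ba}\le2^{-La}.
\]
For $a=\kappa_L$, the probability of at least $a$ wrong predictions is thus at most
\[
\binom na2^{-La}\le(en2^{-L}/a)^a\le2^{-a}\le n^{-4}.
\]
Otherwise the discrepancy from $L$ to $T'$ has at most $2\kappa_L$ nonzero entries. The predictions sum to at most $2n$, so its $\ell_1$-norm is at most $3n$. We decode it and obtain a $T'$-histogram from Lemma~\ref{lem:refine}.

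\medskip\noindent\textbf{Memory cost.}
\begin{itemize}
\item The bucket multiset, birth blocks, flags, tags and claim bits take $O(nb)$ bits. Tags can be concatenated in bucket order, since each ends at its $2b$-th one.
\item The $8bn$ counters sum to at most $2bn$, so they take $O(nb)$ bits in unary.
\item The owners kept during one block form a set of at most $\lceil n/b\rceil$ keys out of $n2^L$. This takes $O((n/b)(L+\log b))=O(nb)$ bits.
\item The $b$ sketches of the $\Sigma_p$ and the intruder list take $O(b\kappa_bL)=O(nb^32^{-b})=O(n)$ bits.
\item The last sketch takes $O(\kappa_LT')=O(n)$ bits.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Corollary~\ref{cor:streamlb} and Theorem~\ref{thm:main} give the first two bounds. For $r\ge2\log^*K$, both $\Psi_r(K)$ and $\Psi_{2r-1}(K)$ are $\Theta(1/r)$.

For $2\le r<\log^*K$, put $b=2\lceil\sqrt{\log^{(r)}K}\rceil$. If $b^2\ge\Tmax=\log K$, then $K=O(1)$, and one pass with $O(n)$ bits suffices. Otherwise consider the schedule with $T_1=b^2\ge4\log^{(r)}K$, which has at most $r$ levels. Lemma~\ref{lem:sqrt} produces a $T_2$-histogram in two passes. The remaining passes proceed as in Lemma~\ref{lem:few} and add $O(n)$ bits. We obtain the exact histogram in $O(nb)$ bits, with probability $1-O(n^{-2})$. Taking $\eps=0$ and $r=2$ gives the last statement of the theorem.
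\end{proof}

\section{Summary and Open Problems}\label{sec:open}
We determined the low-error space complexity of $F_2$ for up to $n^{1/3}$ variable-order passes, and the matching round trade-off for Approximate Set Intersection. In the fixed-order model the bounds are tight from $2\log^*K$ passes on. They also show that linear space takes $\Theta(\log^*K)$ passes as $K$ grows.

We have not determined the fixed-order complexity for a small number of passes, which is an open problem of~\cite{GZ}. For two passes and exact answers over a large universe, it now lies between $\Omega(n\log\log\log n)$ and $O(n\sqrt{\log\log n})$. Theorem~\ref{thm:fixed} rules out $n\log\log n$ as the answer. By Theorem~\ref{thm:comm}, the reduction from two-party set intersection cannot improve the lower bound. Is $n\sqrt{\log^{(r)}K}$ optimal for every constant $r\ge2$?

Our algorithms decode their sketches by exhaustive search. It would also be useful to reach the same space bounds with fast updates.

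\end{document}
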